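\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,amsfonts}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\ub}{\mathbf{u}}
\newcommand{\vb}{\mathbf{v}}
\newcommand{\wb}{\mathbf{w}}
\newcommand{\sss}{\mathbf{s}}
\newcommand{\ttt}{\mathbf{t}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\cb}{\mathbf{c}}
\newcommand{\VV}{\mathcal{S}_+}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sym}{\mathrm{Sym}(r,\R)}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\scalar}[1]{\left\langle#1\right\rangle}

\title[A short proof of the Kummer--Wishart characterization]{A short proof of the Matsumoto--Yor characterization of Kummer and Wishart random matrices}
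\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the characterization of matrix Kummer and Wishart laws by an independence property, which was conjectured by Koudou and established in [Ko\l{}odziejek, J. Math. Anal. Appl. 460 (2018), 976--986]. We also recover all continuous solutions of the associated functional equation. One elementary lemma, used twice, makes the equation symmetric, and the symmetry reduces it to additivity. No earlier result on functional equations on cones is needed, and neither is the univariate case.
\end{abstract}

\maketitle

\section{Introduction}
The theorem of Kac and Bernstein \cite{Kac39,B41} singles out the Gaussian laws as those for which the sum and the difference of two independent variables are again independent. It is the model for many results of the following kind: a map $\psi$ is given, and one looks for all independent $X$ and $Y$ such that $(U,V)=\psi(X,Y)$ has independent components too. When the densities are positive, their logarithms satisfy a linear functional equation with four unknown functions, and the task is to solve it.

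For positive variables, the best known examples are the theorem of Lukacs \cite{Luk55} on $X+Y$ and $X/Y$, and the Matsumoto--Yor property \cite{MY01,LW00}, which concerns $(X+Y)^{-1}$ and $X^{-1}-(X+Y)^{-1}$. While classifying properties of the latter type, Koudou and Vallois \cite{KV11,KV12} found that independence of
$$U=\frac{1+(X+Y)^{-1}}{1+X^{-1}}\qquad\mbox{and}\qquad V=X+Y$$
characterizes the Kummer and gamma laws. Their regularity assumptions were removed in \cite{PW18}. A unified treatment of univariate problems of this kind through planar webs was recently given in \cite{Gyo26}.

On the cone $\VV$ of positive definite matrices, the functional equations have been solved one at a time. See \cite{BW02,BK16} for the Lukacs property, whose equation is named after Olkin and Baker, \cite{LW00,BK17} for the Matsumoto--Yor property, and \cite{KP20,LPW26} for related maps. The matrix version of the Kummer--gamma property is due to Koudou \cite{Kou12}. It involves $V=X+Y$ and
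$$U=(\I+V^{-1})^{1/2}(\I+X^{-1})^{-1}(\I+V^{-1})^{1/2}.$$
Koudou conjectured that it characterizes the matrix Kummer and Wishart laws, and Ko\l{}odziejek \cite{BK18} proved this for continuous and strictly positive densities. That proof is the only one we know of. It has five steps and two auxiliary lemmas, one of which solves a scalar version of the equation. It also rests on the solutions of two other equations on $\VV$: the multiplicative Cauchy equation \cite{BK15} and the Olkin--Baker equation \cite{BK16}.

Here we give a self-contained proof of both main results of \cite{BK18}, the solution of the functional equation (Theorem \ref{mainfun}) and the characterization (Theorem \ref{mainprob}). The equation has the form
$$f(\xx)+g(\yy)=k(\vb)+h(\ub).$$
Our starting point is that, for fixed $\vb=\xx+\yy$, the matrix $\xx^{-1}$ is an affine function of $\wb=\ub^{-1}-\I$, while $\yy^{-1}$ is an affine function of $\wb^{-1}$. For this reason a single lemma handles both limits $\xx\to0$ and $\yy\to0$. It shows that $f=g=k$ once an explicit solution is subtracted. Exchanging $\xx$ and $\yy$ then forces $h$ to be constant, and only the additive Cauchy equation remains.

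Several ingredients come from earlier work. The limit $\xx\to0$ is Step 1 of the proof in \cite{BK18}. The limit $\yy\to0$, followed by an exchange of the variables, is used there for scalar arguments \cite[Lemma 3.2]{BK18}. The group argument that opens our lemma is standard in the theory of regular variation. What we add is the affine parametrization and the lemma, which let these ideas act directly on matrices. The remaining steps of \cite{BK18}, including the reduction to the Olkin--Baker equation, are then unnecessary.

Section 2 contains the change of variables and Section 3 the solution of the functional equation. The laws involved are recalled in Section 4 and characterized in Section 5.

\section{Notation and preliminaries}
We write $\Sym$ for the space of real symmetric $r\times r$ matrices, with $\scalar{\xx,\yy}=\tr(\xx\yy)$, and $\VV$ for its positive definite elements. The identity matrix is $\I$, and $\DD=\{\ub\in\VV\colon \I-\ub\in\VV\}$. As in \cite{BK18}, we put
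$$\sss\circ\zz=\sss^{1/2}\zz\,\sss^{1/2},\qquad \sss\in\VV,\ \zz\in\Sym.$$
This expression is linear in $\zz$. We have $(\sss\circ\zz)^{-1}=\sss^{-1}\circ\zz^{-1}$ for invertible $\zz$, and $\sss\circ(\ttt\circ\zz)=(\sss\ttt)\circ\zz$ whenever $\sss$ and $\ttt$ commute.

The notation $\zz\to\infty$ means that the smallest eigenvalue of $\zz\in\Sym$ tends to $+\infty$. For $\zz\in\VV$ this is the same as $\zz^{-1}\to0$.

Throughout the paper, a pair $(\xx,\yy)\in\VV^2$ determines the matrices
\begin{align}\label{vuw}
\vb=\xx+\yy,\qquad \ub=(\I+\vb^{-1})\circ(\I+\xx^{-1})^{-1},\qquad \wb=\ub^{-1}-\I.
\end{align}

\begin{proposition}\label{coord}
\leavevmode
\begin{enumerate}[(i)]
\item The map $(\xx,\yy)\mapsto(\vb,\wb)$ is a diffeomorphism of $\VV^2$ onto itself. Its inverse is given by
\begin{align}\label{inv}
\xx^{-1}=(\I+\vb^{-1})\circ\wb+\vb^{-1},\qquad
\yy^{-1}=(\vb+\vb^2)^{-1}\circ\wb^{-1}+\vb^{-1}.
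\end{align}
\item Exchanging $\xx$ and $\yy$ preserves $\vb$ and replaces $\wb$ by
$$\wb^\ast=(\I+\vb)^{-1}\wb^{-1}(\I+\vb)^{-1}.$$
\item We have
$$\det\ub=\frac{\det(\I+\vb)\det\xx}{\det\vb\,\det(\I+\xx)},\qquad
\det(\I-\ub)=\frac{\det\yy}{\det\vb\,\det(\I+\xx)}.$$
\end{enumerate}
\end{proposition}
\begin{proof}
The definition of $\ub$ says that $\I+\xx^{-1}=(\I+\vb^{-1})\circ(\I+\wb)$, which is the first formula in \eqref{inv}. For any $\xx,\vb\in\VV$, we have $\vb-\xx\in\VV$ if and only if $\xx^{-1}-\vb^{-1}\in\VV$. So this formula, together with $\yy=\vb-\xx$, shows that the map is a bijection of $\VV^2$, smooth in both directions. Next, $\xx^{-1}-\vb^{-1}=\xx^{-1}\yy\vb^{-1}$ and $\yy^{-1}-\vb^{-1}=\yy^{-1}\xx\vb^{-1}$. Therefore
$$\yy^{-1}-\vb^{-1}=\vb^{-1}(\xx^{-1}-\vb^{-1})^{-1}\vb^{-1}=\vb^{-2}\circ\left((\I+\vb^{-1})^{-1}\circ\wb^{-1}\right),$$
which is the second formula.

The first formula for the pair $(\yy,\xx)$ and the second one for $(\xx,\yy)$ give $(\I+\vb^{-1})\circ\wb^\ast=(\vb+\vb^2)^{-1}\circ\wb^{-1}$. Since $(\I+\vb^{-1})(\vb+\vb^2)=(\I+\vb)^2$, we get (ii).

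Finally, $\det\ub$ is read off from \eqref{vuw}. For $\det(\I-\ub)$, use $\I-\ub=\ub\wb$ and $\det\wb=\det(\xx^{-1}\yy\vb^{-1})/\det(\I+\vb^{-1})$.
\end{proof}

The identities in (iii) are those of \cite[Proposition 2.1]{BK18}.

\section{Functional equations}
We begin with the only auxiliary result needed to solve the equation.

\begin{lemma}\label{lem}
Let $\mathcal{U}$ be either $\VV$ or $\I+\VV$. Let $F,H\colon\VV\to\R$ and $\bb\colon\mathcal{U}\to\Sym$ be arbitrary functions, and let $m\colon\mathcal{U}\to\R$ be continuous. If
\begin{align}\label{hyp}
\lim_{\zz\to\infty}\left\{F(\sss\circ\zz+\bb(\sss))-H(\zz)\right\}=m(\sss),\qquad \sss\in\mathcal{U},
\end{align}
then $m(\sss)=\alpha\log\det\sss+\beta$ for some $\alpha,\beta\in\R$.
\end{lemma}

\begin{remark}
The first paragraph of the proof adapts the classical argument for Karamata's characterization theorem, see \cite[Section 1.4]{BGT87}. Regular variation on homogeneous cones is studied in \cite{Ost95}. We use no result from these sources.
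\end{remark}

\begin{proof}[Proof of Lemma \ref{lem}]
The pairs $T=(A,\bb)\in\mathrm{GL}(r,\R)\times\Sym$ form a group under $(A,\bb)(A',\bb')=(AA',A\bb'A^\top+\bb)$. It acts on $\Sym$ by $T\zz=A\zz A^\top+\bb$, and $T\zz\to\infty$ if and only if $\zz\to\infty$. Let $\Gamma$ be the set of those $T$ for which the finite limit
$$\chi(T)=\lim_{\zz\to\infty}\left\{F(T\zz)-F(\zz)\right\}$$
exists. Replacing $\zz$ by $T'\zz$ with $T'\in\Gamma$, or by $T^{-1}\zz$, we see that $\Gamma$ is a subgroup and that $\chi\colon\Gamma\to(\R,+)$ is a homomorphism.

Put $T_\sss=(\sss^{1/2},\bb(\sss))$. By \eqref{hyp}, $F(T_\sss\zz)-F(T_\ttt\zz)\to m(\sss)-m(\ttt)$, that is,
\begin{align}\label{chi}
T_\sss T_\ttt^{-1}\in\Gamma\quad\mbox{and}\quad\chi(T_\sss T_\ttt^{-1})=m(\sss)-m(\ttt),\qquad \sss,\ttt\in\mathcal{U}.
\end{align}
The first component of $T_\sss T_\ttt^{-1}$ is $\sss^{1/2}\ttt^{-1/2}$. It equals a given $A\in\VV$ when $\ttt=\tau\I$ and $\sss=\tau A^2$, and both lie in $\mathcal{U}$ for large $\tau$. Thus the group $\Gamma_0\subset\mathrm{GL}(r,\R)$ of first components of elements of $\Gamma$ contains $\VV$.

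In particular, some $R\in\Gamma$ has first component $\sqrt2\,\I$. Every translation $T=(\I,\cb)\in\Gamma$ satisfies $RTR^{-1}=T^2$, so $\chi(T)=0$. Hence $\chi(A,\bb)$ depends on $A$ only, and it defines a homomorphism $\chi_0\colon\Gamma_0\to\R$.

Now let $N=\I+\theta E_{ij}$ and $\Delta=\I+E_{ii}$, where $i\neq j$, $\theta\in\R$ and $E_{ij}$ are the matrix units. Since $\Delta N\Delta^{-1}=N^2$, we have
$$N=N^{-1}\Delta N\Delta^{-1}=\left(N^{-1}\Delta (N^{-1})^{\top}\right)\left(N^\top N\right)\Delta^{-1}.$$
The last expression is a product of three elements of $\VV$, so $N\in\Gamma_0$. The middle one is then a commutator in $\Gamma_0$, so $\chi_0(N)=0$. By Gaussian elimination, the matrices $N$ generate $\mathrm{SL}(r,\R)$. Consequently, $\chi_0(A)=\chi_0((\det A)^{1/r}\I)$ for $A\in\VV$.

By \eqref{chi}, the homomorphism $(0,\infty)\ni\lambda\mapsto\chi_0(\lambda\I)$ equals $m(2\lambda^2\I)-m(2\I)$ near $\lambda=1$. It is therefore continuous, and so it is a multiple of $\log\lambda$. Thus $\chi_0=2\alpha\log\det$ on $\VV$ for some $\alpha\in\R$, and \eqref{chi} with $\ttt=2\I$ gives $m(\sss)-m(2\I)=\alpha\log\det(\sss/2)$.
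\end{proof}

The next result is \cite[Theorem 3.4]{BK18}. Continuity of $k$ and $h$ is assumed there, but it is automatic and we omit it.

\begin{theorem}\label{mainfun}
Let $f,g,k\colon\VV\to\R$ and $h\colon\DD\to\R$, with $f$ and $g$ continuous. The equation
\begin{align}\label{maineq}
f(\xx)+g(\yy)=k(\xx+\yy)+h\left((\I+(\xx+\yy)^{-1})\circ(\I+\xx^{-1})^{-1}\right)
\end{align}
holds for all $(\xx,\yy)\in\VV^2$ if and only if, for all $\xx\in\VV$ and $\ub\in\DD$,
\begin{align}\label{sol}\begin{split}
f(\xx)&=-\scalar{\cb,\xx}+p\log\det\xx-q\log\det(\I+\xx)+C_1,\\
g(\xx)&=-\scalar{\cb,\xx}+(q-p)\log\det\xx+C_2,\\
k(\xx)&=-\scalar{\cb,\xx}-p\log\det(\I+\xx)+q\log\det\xx+C_3,\\
h(\ub)&=p\log\det\ub+(q-p)\log\det(\I-\ub)+C_4,
\end{split}\end{align}
where $\cb\in\Sym$ and $p,q,C_1,\ldots,C_4$ are real constants with $C_1+C_2=C_3+C_4$.
\end{theorem}
\begin{proof}
By Proposition \ref{coord}(iii), the quadruples \eqref{sol} solve \eqref{maineq}. They form a vector space, so in proving the converse we may subtract any of them from a given solution.

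With $H(\wb)=h((\I+\wb)^{-1})$, equation \eqref{maineq} becomes
\begin{align}\label{eqw}
f(\xx)+g(\yy)=k(\vb)+H(\wb),\qquad(\vb,\wb)\in\VV^2,
\end{align}
where $\xx$ and $\yy$ are given by \eqref{inv}. Fixing $\wb$ shows that $k$ is continuous. We reduce to the case $f=g=k$ in Step 1 and settle that case in Step 2.

\begin{description}
\item[Step 1]
Fix $\vb\in\VV$ and let $\zz\to\infty$. By \eqref{inv}, $\yy\to\vb$ if $\wb=\zz$, and $\xx\to\vb$ if $\wb=\zz^{-1}$. Write $F(\zz)=f(\zz^{-1})$ and $G(\zz)=g(\zz^{-1})$. Then \eqref{eqw} and the continuity of $g$ and $f$ give
\begin{align*}
\lim_{\zz\to\infty}\left\{F\left((\I+\vb^{-1})\circ\zz+\vb^{-1}\right)-H(\zz)\right\}&=k(\vb)-g(\vb),\\
\lim_{\zz\to\infty}\left\{G\left((\vb+\vb^2)^{-1}\circ\zz+\vb^{-1}\right)-H(\zz^{-1})\right\}&=k(\vb)-f(\vb).
\end{align*}
The substitutions $\sss=\I+\vb^{-1}$ and $\sss=(\vb+\vb^2)^{-1}$ are homeomorphisms of $\VV$ onto $\I+\VV$ and onto $\VV$, respectively. (The inverse of the second is $\vb=(\sss^{-1}+\frac14\I)^{1/2}-\frac12\I$.) So Lemma \ref{lem} applies to both limits, and there are real $p,q,\beta_1,\beta_2$ such that
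\begin{align*}
k(\vb)-g(\vb)&=-p\log\det(\I+\vb^{-1})+\beta_1,\\
k(\vb)-f(\vb)&=(q-p)\log\det(\vb+\vb^2)+\beta_2.
\end{align*}
The quadruple \eqref{sol} with these $p$ and $q$, and with $\cb=0$, $C_1=-\beta_2$, $C_2=-\beta_1$, $C_3=0$, has the same two differences. After subtracting it, we may assume that $f=g=k$.

\item[Step 2]
Equation \eqref{eqw} now reads
\begin{align}\label{sym}
f(\xx)+f(\yy)-f(\xx+\yy)=H(\wb).
\end{align}
Its left-hand side is symmetric in $\xx$ and $\yy$, so Proposition \ref{coord}(ii) yields
$$H(\wb)=H\left((\I+\vb)^{-1}\wb^{-1}(\I+\vb)^{-1}\right),\qquad(\vb,\wb)\in\VV^2.$$
Given $\wb$, take $\vb=(\varepsilon\wb)^{-1/2}-\I$, which lies in $\VV$ for all small $\varepsilon>0$. We obtain $H(\wb)=H(\varepsilon\I)$. Any two matrices $\wb$ admit a common $\varepsilon$, hence $H$ is a constant $C$.

By \eqref{sym}, $L=f-C$ is additive on $\VV$. The rule $L(\xx-\yy)=L(\xx)-L(\yy)$ extends it to an additive function on $\Sym$, which is continuous on an open set and therefore linear. Thus $f=g=k=-\scalar{\cb,\cdot}+C$ for some $\cb\in\Sym$, and $h=C$. This quadruple is of the form \eqref{sol}.\qedhere
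\end{description}
\end{proof}

\begin{remark}
Step 2 works because $\wb^\ast$ depends on $\vb$. In the Lukacs problem the counterpart of $\wb$ is $\vb\circ\xx^{-1}-\I$, and the exchange merely inverts it, whatever $\vb$ is. The scaling limit that leads to the Olkin--Baker equation in \cite{BK18} replaces $\I+\vb$ by $\I$, so it discards the dependence used here.
\end{remark}

\section{Probability laws on $\VV$}
All densities are taken with respect to the Lebesgue measure on $\Sym$, and $\propto$ stands for equality up to a positive constant factor. Let $\sigma\in\VV$, $b\in\R$ and $a,a'>(r-1)/2$. The Wishart, beta and matrix Kummer laws are, respectively,
\begin{align*}
\gamma(a,\sigma)(\mathrm{d}\xx)&\propto(\det\xx)^{a-(r+1)/2}e^{-\scalar{\sigma,\xx}}\,\mathrm{d}\xx&&\mbox{on }\VV,\\
Beta(a,a')(\mathrm{d}\ub)&\propto(\det\ub)^{a-(r+1)/2}\det(\I-\ub)^{a'-(r+1)/2}\,\mathrm{d}\ub&&\mbox{on }\DD,\\
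K(a,b,\sigma)(\mathrm{d}\xx)&\propto(\det\xx)^{a-(r+1)/2}\det(\I+\xx)^{-b}e^{-\scalar{\sigma,\xx}}\,\mathrm{d}\xx&&\mbox{on }\VV.
\end{align*}
For the last family see \cite{GCN01}. Our parametrization is that of \cite{BK18}.

\section{The Matsumoto--Yor property of Kummer and Wishart random matrices}
Let $\psi(\xx,\yy)=(\ub,\vb)$, with $\ub$ and $\vb$ as in \eqref{vuw}. Proposition \ref{jac} and Theorem \ref{direct} are due to Koudou \cite{Kou12}. Their short proofs are included for completeness.

\begin{proposition}\label{jac}
The map $\psi$ is a diffeomorphism of $\VV^2$ onto $\DD\times\VV$, with Jacobian
$$J(\xx,\yy)=\det(\I+\vb^{-1})^{(r+1)/2}\det(\I+\xx)^{-(r+1)}.$$
\end{proposition}
\begin{proof}
The first claim follows from Proposition \ref{coord}(i), because $\wb\mapsto(\I+\wb)^{-1}$ is a diffeomorphism of $\VV$ onto $\DD$. The map $(\xx,\yy)\mapsto(\xx,\vb)$ has Jacobian $1$. For fixed $\vb$, the derivative of $\ub=(\I+\vb^{-1})\circ(\I-(\I+\xx)^{-1})$ with respect to $\xx$ is
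$$\zz\mapsto(\I+\vb^{-1})\circ\left((\I+\xx)^{-2}\circ\zz\right).$$
Finally, $\zz\mapsto\sss\circ\zz$ has determinant $(\det\sss)^{(r+1)/2}$ on $\Sym$, as one sees by diagonalizing $\sss$.
\end{proof}

Suppose that $X$ and $Y$ are independent, with continuous and strictly positive densities $f_X$ and $f_Y$ on $\VV$. Put
\begin{align}\label{fg}
f(\xx)=\log f_X(\xx)+(r+1)\log\det(\I+\xx),\qquad g(\yy)=\log f_Y(\yy).
\end{align}
By Proposition \ref{jac}, $(U,V)=\psi(X,Y)$ has a continuous and strictly positive density $\pi$ on $\DD\times\VV$, which is determined by
\begin{align}\label{dens}
f(\xx)+g(\yy)=\log\pi(\ub,\vb)+\tfrac{r+1}{2}\log\det(\I+\vb^{-1}),\qquad(\xx,\yy)\in\VV^2.
\end{align}

\begin{theorem}\label{direct}
Let $a>\frac{r-1}{2}$, $b-a>\frac{r-1}{2}$ and $\sigma\in\VV$. If $(X,Y)\sim K(a,b,\sigma)\otimes\gamma(b-a,\sigma)$, then
$$\psi(X,Y)\sim Beta(a,b-a)\otimes K(b,a,\sigma).$$
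\end{theorem}
\begin{proof}
The functions \eqref{fg} are of the form \eqref{sol} with
\begin{align}\label{par}
p=a-\tfrac{r+1}{2},\qquad q=b-r-1,\qquad\cb=\sigma.
\end{align}
Let $k$ and $h$ complete this quadruple. By \eqref{maineq} and \eqref{dens},
$$\pi(\ub,\vb)=e^{h(\ub)}\cdot e^{k(\vb)}\det(\I+\vb^{-1})^{-(r+1)/2}.$$
The two factors are proportional to the densities of $Beta(a,b-a)$ and $K(b,a,\sigma)$.
\end{proof}

We can now prove the characterization, which is \cite[Theorem 5.3]{BK18}.

\begin{theorem}\label{mainprob}
Assume that the $\VV$-valued random matrices $X$ and $Y$ are independent and have densities that are continuous and strictly positive on $\VV$. Then $(U,V)=\psi(X,Y)$ has independent components if and only if
$$(X,Y)\sim K(a,b,\sigma)\otimes\gamma(b-a,\sigma)$$
for some $\sigma\in\VV$ and $a,b\in\R$ with $a>\frac{r-1}{2}$ and $b-a>\frac{r-1}{2}$.
\end{theorem}
\begin{proof}
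Sufficiency is Theorem \ref{direct}. Conversely, let $U$ and $V$ be independent. Then $\pi(\ub,\vb)\pi(\ub',\vb')=\pi(\ub,\vb')\pi(\ub',\vb)$ almost everywhere, and hence everywhere by continuity. Fixing $(\ub',\vb')$, we see that $\log\pi$ is the sum of a function of $\ub$ and a function of $\vb$. So \eqref{dens} is an instance of \eqref{maineq}, and Theorem \ref{mainfun} gives
$$f_X(\xx)\propto(\det\xx)^p\det(\I+\xx)^{-(q+r+1)}e^{-\scalar{\cb,\xx}},\qquad
f_Y(\xx)\propto(\det\xx)^{q-p}e^{-\scalar{\cb,\xx}}.$$

It remains to find the range of the parameters. Choose an orthonormal basis in which $\cb$ is diagonal and its last entry $\lambda$ is its smallest eigenvalue. Fix all entries of $\xx$ except $x_{rr}$, with the upper left block of order $r-1$ positive definite. Let $t$ be the Schur complement of that block, so that $t-x_{rr}$ is constant. Then $\xx\in\VV$ if and only if $t>0$, and $\det\xx$ is a positive multiple of $t$. By Fubini's theorem, integrability of $f_Y$ requires
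$$\int_0^\infty t^{q-p}e^{-\lambda t}\,\mathrm{d}t<\infty.$$
Thus $q-p>-1$ and $\lambda>0$, and the latter means that $\cb\in\VV$. In the same way, integrability of $f_X$ requires $p>-1$, because $\det(\I+\xx)$ has a finite positive limit as $t\to0$. Defining $a$, $b$ and $\sigma$ by \eqref{par}, we obtain the stated laws and the stated conditions on the parameters.
\end{proof}

\end{document}
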